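\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Permanently trapped solitons]{Permanently trapped solitons on the rarefaction wave background via the binary Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small soliton of the Korteweg--de Vries equation cannot cross a rarefaction wave. It has been argued that such a trapped soliton eventually disappears and cannot be produced by a Darboux transformation. We prove that it cannot persist if the initial data approach the step integrably, and that this condition is sharp. The binary Darboux transformation gives smooth global solutions, with oscillatory tails of size $1/x$, in which any number of solitons stay trapped forever. Their amplitudes are asymptotic to $2(\log t/(12t))^{2/3}$, which differs from the prediction of modulation theory by a logarithmic factor. For the transformation generated by an arbitrary finite measure, we show that the concentration of the measure decides whether the slowest trapped wave survives, and we find the law of its decay.
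\end{abstract}

\maketitle

\section{Introduction}

Unidirectional long waves in shallow water are modelled by the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=0.
\end{equation}
We study real solutions that connect two constant levels,
\begin{equation}\label{bc}
\lim_{x\to-\infty}u(t,x)=0,\qquad \lim_{x\to+\infty}u(t,x)=c^2,\qquad c>0.
\end{equation}
For $t>0$ the step spreads into a rarefaction wave (RW), which is close to $x/(6t)$ in the fan $0<x<6c^2t$.

A soliton $2\mu^2\sech^2(\mu(x-x_0))$ launched from $x_0\ll-1$ is transmitted through the RW if $\mu>c$ and trapped if $\mu<c$ \cite{Maiden}. Formal perturbation and modulation theories \cite{ACEHL} describe the trapped soliton as a pulse $2\nu_0^2\sech^2(\nu_0(x-\xi))$ on the ramp, where
\begin{equation}\label{mod}
8t\nu_0^3=2\mu|x_0|,\qquad \xi=6t(\mu^2-\nu_0^2),\qquad t>T_1:=\frac{|x_0|}{4\mu^2}.
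\end{equation}

Exact information comes from the Lax pair of \eqref{kdv},
\begin{equation}\label{lax}
\mathcal Lv:=-v_{xx}-uv=\lambda v,\qquad v_t=(4\lambda-2u)v_x+u_xv.
\end{equation}
A transmitted soliton is an isolated eigenvalue of $\mathcal L$. For a trapped soliton, $-\mu^2$ lies in the band $(-c^2,0)$ of the continuous spectrum, and it was called a pseudo-embedded eigenvalue in \cite{ALC}. Mucalica and Pelinovsky \cite{MP} identified it with a pair of resonant poles. They constructed the transmitted soliton by the Darboux transformation and noted that this transformation is singular for $\lambda\in(-c^2,0)$. With numerical support, they concluded that the trapped soliton disappears. This agrees with the rigorous asymptotics of \cite{AELT}, which cover smooth data converging exponentially to the step and show no soliton in the fan.

Embedded eigenvalues can be inserted by the binary Darboux transformation, or double commutation \cite{Matveev,GT}. Rybkin used it for positive eigenvalues of Wigner--von Neumann potentials \cite{R1} and extended it to measures on the negative half-line \cite{R2}. On the unbounded ramp $u=x/(6t)$ it gives Airy-type solutions, known for the cylindrical KdV equation \cite{CD,CGRT}. We know of no solution of \eqref{kdv}--\eqref{bc} for which a trapped soliton has been proved to persist.

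A soliton over the level $\xi/(6t)$ has speed $4\nu_0^2+\xi/t$, so it can follow a ray only if $\nu_0\to0$. It stands out from the ramp when its amplitude $2\nu_0^2$ dominates the variation $1/(6t\nu_0)$ of the ramp across its width. Thus $t^{-2/3}$ is the threshold amplitude, and we use the following definition.

\begin{definition}\label{def}
A solution $u$ has a \emph{trapped soliton} of velocity $6\mu^2$, $\mu\in(0,c)$, if there are $\xi$ and $\nu_0>0$, defined along a sequence $t\to\infty$, such that $\xi/t\to6\mu^2$, $\nu_0\to0$, $t\nu_0^3\to\infty$, and
\[
\nu_0^{-2}\Big[u\Big(t,\xi+\frac{y}{\nu_0}\Big)-\frac{\xi}{6t}\Big]\to2\sech^2y\quad\text{locally uniformly in }y.
\]
The soliton is \emph{permanent} if this holds as $t\to\infty$ through all real values.
\end{definition}

We obtain three main results.

\begin{enumerate}
\item There is no trapped soliton if $u(0,\cdot)-c^2$ is merely integrable at $+\infty$ and $u$ is localized at $-\infty$ (Theorem \ref{t1}). This proves the conclusion of \cite{MP} without exponential decay.

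\item Permanent trapped solitons exist and are given by the binary Darboux transformation (Theorems \ref{t2} and \ref{t3}). For any distinct $\mu_1,\dots,\mu_N\in(0,c)$ there is a solution that equals a RW plus $N$ solitons up to $O(t^{-2/3})$, uniformly in $x\in\R$, with
\[
2\nu_j^2\sim2\Big(\frac{\log t}{12t}\Big)^{2/3},\qquad 6\mu_j^2t-\xi_j\sim\Big(\frac{3t}{2}\Big)^{1/3}(\log t)^{2/3}.
\]
The required change of the initial data can be arbitrarily small in $L^p$ for every $p>1$. One solution can also carry infinitely many permanent solitons whose velocities are dense in an interval (Corollary \ref{cor}).

\item For the transformation generated by an arbitrary finite measure, the wave on the slowest ray falls below the threshold $t^{-2/3}$ if and only if the measure has zero derivative at the top of its support. If this derivative is infinite and the measure is doubling there, a permanent soliton forms, and the measure determines its amplitude (Theorem \ref{t4}).
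\end{enumerate}

{\bf Organization of the paper.} Section \ref{s2} introduces the scattering data and treats integrable tails. Section \ref{s3} estimates the eigenfunctions on the RW background. The new solutions are constructed in Section \ref{s4}, and their long-time dynamics are found in Section \ref{s5}. Section \ref{s6} contains a summary and open questions.

\medskip
{\bf Notations.} $H$ is the Heaviside function. We put $k=\sqrt\lambda$ and $\varkappa=\sqrt{\lambda+c^2}$, with positive imaginary parts off the cuts and with values on the cuts taken from above. For $t>0$,
\[
\lambda_*=-\frac{x}{6t},\qquad \nu=\sqrt{\lambda_*-\lambda}\quad(\re\nu\ge0),\qquad h=(6t)^{-1/3}.
\]
We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

\section{Scattering data and solutions with integrable tails}\label{s2}

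In this section $u$ is a smooth real solution of \eqref{kdv} for $t\ge0$ with the following properties.
\begin{enumerate}[(A)]
\item The functions $u-c^2H$, $u_x$, $u_{xx}$ tend to zero as $|x|\to\infty$, locally uniformly in $t$. Moreover, $(1+|x|)u(t,\cdot)\in L^1(-\infty,0)$ for every $t$, and $u(0,\cdot)-c^2\in L^1(0,\infty)$.
\end{enumerate}

Let $\phi$ and $\psi$ be the solutions of both equations \eqref{lax} that reduce at $t=0$ to the left and right Jost solutions. For fixed $x$, the time evolution is a traceless linear system for $(v,v_x)$ whose coefficients converge as $x\to\pm\infty$. Hence
\[
\phi\sim e^{-ikx-4ik^3t}\quad(x\to-\infty),\qquad \psi\sim e^{i\varkappa x+i\varkappa(4\lambda-2c^2)t}\quad(x\to+\infty),
\]
and $W(\lambda)=\phi\psi_x-\phi_x\psi$ is independent of $(t,x)$. The solution $\phi$ is analytic in $\C\setminus[0,\infty)$ and real for $\lambda<0$. By its Volterra equation, $\phi e^{ikx+4ik^3t}$ is bounded for $\im k\ge0$, locally uniformly in $x$.

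For $\lambda>-c^2$ put $\psi^*=\bar\psi$. Then
\begin{equation}\label{scat}
\phi=a\psi^*+b\psi,\qquad W=2i\varkappa a.
\end{equation}
Here $b=\bar a$ for $\lambda\le0$, $|a|^2-|b|^2=k/\varkappa$ for $\lambda>0$, and $a\to1$ as $\lambda\to\infty$. Therefore
\[
n(\lambda):=2\varkappa|a(\lambda)|^2
\]
is continuous and positive on $(-c^2,\infty)$, and $n\sim2\lambda^{1/2}$ at infinity.

The resolvent kernel of $\mathcal L$ at time $t$ is $-\phi(x)\psi(y)/W$ for $x<y$. Let $f\in L^2(\R)$ be real and compactly supported, and put $F(\lambda)=\int f\phi\,dx$. By Stone's formula and \eqref{scat}, the spectral measure of $f$ has density
\begin{equation}\label{stone}
\frac{|F|^2}{2\pi n}\ \text{ on }(-c^2,0),\qquad \frac{|F|^2}{2\pi n}+\frac{k}{\pi|W|^2}\Big|\int f\psi\,dx\Big|^2\ \text{ on }(0,\infty).
\end{equation}

\begin{theorem}\label{t1}
A solution satisfying {\rm(A)} has no trapped soliton.
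\end{theorem}

{\bf A tunnelling bound.} Suppose that $\supp f\subset(-\infty,X]$, and let $\lambda_*=-X/(6t)$ range over a compact subset of $(-c^2,0)$. We claim that, uniformly in $t>0$,
\begin{equation}\label{tunnel}
|F(\lambda)|^2\lesssim\nu^{-2}e^{-8t\nu^3}\|f\|^2,\qquad -c^2\le\lambda<\lambda_*.
\end{equation}
For fixed $t$ we have $4t\nu^3=i(kX+4k^3t)+O(1)$. Hence
\[
g(\nu)=F(\lambda_*-\nu^2)\,e^{4t\nu^3}\Big(\frac{\nu}{1+\nu}\Big)^{1/2}
\]
is bounded and analytic for $\re\nu>0$. On the imaginary axis, \eqref{stone} and the bound $n\lesssim(1+|\lambda|)^{1/2}$ give
\[
\int_\R|g(is)|^2ds=\int_{\lambda_*}^\infty\frac{|F|^2\,d\lambda}{(1+\lambda-\lambda_*)^{1/2}}\lesssim\|f\|^2.
\]
So $g$ belongs to the Hardy space of the half-plane, and $|g(\nu)|^2\le(4\pi\nu)^{-1}\int|g(is)|^2ds$ for $\nu>0$. This proves \eqref{tunnel}.

\medskip
{\bf Proof of Theorem \ref{t1}.} Suppose that $\xi$ and $\nu_0$ are as in Definition \ref{def}. Put $y=\nu_0(x-\xi)$ and $\lambda_s=-\xi/(6t)-\nu_0^2$. Let $f=\vartheta(y/R)\sech y$, where $\vartheta\in C_c^\infty(-1,1)$ equals one near zero. Since $\sech y$ is annihilated by $-\partial_y^2-2\sech^2y+1$, we can fix $R$ so large that
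\[
\|(\mathcal L-\lambda_s)f\|\le\tfrac18\nu_0^2\|f\|
\]
for all large $t$ in the sequence. The spectral measure of $f$ then gives mass at least $\frac34\|f\|^2$ to the interval $|\lambda-\lambda_s|\le\nu_0^2/4$.

Now apply \eqref{tunnel} with $X=\xi+R/\nu_0$. On this interval $\nu^2\ge\frac34\nu_0^2-R/(6t\nu_0)\ge\frac12\nu_0^2$, and $n\asymp1$. By \eqref{stone}, the same mass is at most $Ce^{-\delta t\nu_0^3}\|f\|^2$. This contradicts $t\nu_0^3\to\infty$. \qed

\section{Eigenfunctions on the RW background}\label{s3}

From now on $u$ denotes a background solution of the following kind.
\begin{enumerate}[(B)]
\item The function $u(0,\cdot)$ is real and smooth. The difference $u(0,\cdot)-c^2H$ and all its derivatives decay exponentially as $|x|\to\infty$.
\end{enumerate}
The smoothed step of \cite{MP}, with or without an added soliton, is an example. By \cite{EGT}, such data generate a smooth solution for all $t\in\R$, and $u-c^2H$ decreases rapidly with all derivatives as $|x|\to\infty$, locally uniformly in $t$. In particular, (A) holds.

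For $\lambda,\lambda'<0$ define
\begin{equation}\label{Kdef}
K(\lambda,\lambda')=\int_{-\infty}^x\phi(t,y;\lambda)\phi(t,y;\lambda')\,dy=\frac{\phi(\lambda)\phi_x(\lambda')-\phi_x(\lambda)\phi(\lambda')}{\lambda-\lambda'},
\end{equation}
and write $K=K(\lambda,\lambda)=\phi_x\phi_\lambda-\phi\phi_{x\lambda}$. Fix a compact interval $\Lambda\subset(-c^2,0)$. Fix also $0<v_-<v_+<6c^2$ such that $\Lambda$ lies in the interior of $J=[-v_+/6,-v_-/6]$. Put
\[
x_\pm=v_\pm t,\qquad \omega=\max\{h,|\lambda-\lambda_*|^{1/2}\}.
\]

\begin{lemma}\label{lem}
The following estimates hold for large $t$, uniformly in $\lambda\in\Lambda$.
\begin{enumerate}[\rm(i)]
\item If $x_-\le x\le x_+$, then $u=x/(6t)+O(t^{-1})$.
\item If $x_-\le x\le-6\lambda t$, then $\phi^2\asymp\omega^{-1}e^{-8t\nu^3}$. Both $\phi_x/\phi$ and $\phi^2/(2K)$ are $\asymp\omega$ and equal $\nu+O(t^{-1}\omega^{-2})$. If also $\nu\ge h$, then
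\[
\log K=\log\frac{n}{4\nu^2}-8t\nu^3+O\Big(\nu+\frac1{t\nu^3}\Big).
\]
\item If $-6\lambda t\le x\le x_+$, then $\phi^2\lesssim\omega^{-1}$, $\phi_x^2\lesssim\omega$, and $K\asymp t\omega$.
\item If $x\ge x_+$, then $\phi^2+\phi_x^2\lesssim1$ and $K\gtrsim t$.
\item For all $x$ we have $\phi^2+\phi_x^2\lesssim K$. If $x\le x_-$, then $K\lesssim e^{-\delta t}$.
\end{enumerate}
\end{lemma}

The fan was analysed in \cite{AELT} by the steepest descent method of \cite{DZ}, and (i) is not new. We run that method in a form that gives the eigenfunctions directly. Until the last step of the proof, $\lambda_*\in J$.

\medskip
{\bf The matrix of eigenfunctions.} Fix a small $r>0$ and a number $\lambda_-$ below the spectrum of $\mathcal L$. Define
\begin{gather*}
\mathbb D=\{|\lambda-\lambda_*|<r\},\qquad \Omega=\{\re\lambda>\lambda_*,\ 0<\im\lambda<2r\},\\
\mathcal U=\{\lambda_-<\re\lambda<\lambda_*,\ |\im\lambda|<r/4\}\setminus\overline{\mathbb D}.
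\end{gather*}
Because of the exponential decay in (B), $\psi(0,x)$ and $\psi^*(0,x)$ continue analytically to a strip around the real $\varkappa$ axis. The time equation carries this continuation to every $t$. Hence $b$ is analytic and bounded in $\Omega$, and the functions $\psi$, $\psi^*$, $a$, $b$, and $n=2\varkappa ab$ are analytic near $J$.

Put $\chi=\psi/W$, and let $S(\lambda)$ be the value of $(\chi\phi+\chi_x\phi_x)/(\phi^2+\phi_x^2)$ at $t=x=0$. At that point the Cauchy data of $\chi-S\phi$ are $(-\phi_x,\phi)/(\phi^2+\phi_x^2)$. Therefore $\chi-S\phi$ is analytic in $\mathcal U$ for all $(t,x)$. This subtraction removes the eigenvalues and the threshold $-c^2$ from the problem.

Write $[v,w]$ for the matrix with columns $(v,v_x)^T$ and $(w,w_x)^T$. For $\im\lambda>0$ set
\[
\Psi=\begin{cases}[\phi-b\psi,\ \chi]&\text{in }\Omega,\\ [\phi,\ \chi-S\phi]&\text{in }\mathcal U,\\ [\phi,\ \chi]&\text{elsewhere},\end{cases}
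\]
and put $\Psi(\bar\lambda)=\overline{\Psi(\lambda)}$. Then $\det\Psi=1$. By \eqref{scat}, the only jumps on the real axis are
\[
\Psi_+=\Psi_-\begin{pmatrix}0&-i/n\\-in&0\end{pmatrix}\ \text{on }(\lambda_*,\infty),\qquad
\Psi_+=\Psi_-\begin{pmatrix}1&-i/n\\0&1\end{pmatrix}\ \text{on }(\lambda_*-r,\lambda_*).
\]
Note also that $b\psi=bW\chi$, and $bW=in$ in the upper half of $\mathbb D$.

\medskip
{\bf The parametrix.} Define $D$ and $d$ by
\[
\log D=\frac{\nu}{2\pi}\int_\R\frac{\log n(\lambda_*+s^2)}{s^2+\nu^2}\,ds,\qquad d=\frac1\nu\log\frac{\sqrt n}{D}.
\]
The function $D$ is analytic off $[\lambda_*,\infty)$, and $D_+D_-=n$ on this cut. Moreover, $|D|^2\asymp(1+|\lambda|)^{1/2}$, and $D^2/(2\nu)\to1$ as $\lambda\to-\infty$. Both factors in $d$ change sign across the cut. So $d$ is analytic near $\overline{\mathbb D}$, and it is bounded there uniformly in $\lambda_*$.

Outside $\mathbb D$ set
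\begin{equation}\label{outer}
P=\frac1{\sqrt{2\nu}}\begin{pmatrix}1&-1\\ \nu&\nu\end{pmatrix}\begin{pmatrix}De^{-4t\nu^3}&0\\0&D^{-1}e^{4t\nu^3}\end{pmatrix}.
\end{equation}
Inside $\mathbb D$ put $\zeta=h^{-2}(\lambda_*-\lambda)+hd(\lambda)$ and
\[
A=\sqrt{2\pi/h}\,\Ai(\zeta),\qquad B=-\sqrt{\pi/(2h)}\,\big(\Bi(\zeta)+i\Ai(\zeta)\big).
\]
In the upper half of $\mathbb D$ let $P=[\sqrt n(A-iB),B/\sqrt n]$ in $\Omega$, and $P=[\sqrt nA,B/\sqrt n]$ outside $\Omega$. Here the second row is formed with $-h\partial_\zeta$ in place of $\partial_x$. Extend $P$ to the lower half by conjugation.

Then $\det P=1$, and $P$ has the same jumps as $\Psi$ on the real axis and inside $\mathbb D$. On $\partial\mathbb D$ we have $\frac23\zeta^{3/2}=4t\nu^3+\nu d+O(t^{-1})$ and $\sqrt ne^{-\nu d}=D$. The large-argument expansions of the Airy functions \cite[\S9.7]{DLMF} therefore show that the inner $P$ equals $I+O(t^{-1})$ times \eqref{outer}.

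\medskip
{\bf The error matrix.} The matrix $E=\Psi P^{-1}$ jumps only on a contour $\Sigma$. It consists of $\partial\mathbb D$, $\partial\mathcal U$, the non-real part of $\partial\Omega$ outside $\mathbb D$, and the mirror image of that part. The jump on $\partial\mathbb D$ is $I+O(t^{-1})$. On the rest of $\Sigma$ it is
\[
I+O\big(e^{-\delta t(1+|\lambda|)^{1/2}}\big).
\]
Indeed, $\re\nu^3\ge\delta$ on $\partial\mathcal U$, while $\re\nu^3\le-\delta(1+|\lambda|)^{1/2}$ on the relevant part of $\partial\Omega$.

By the small-norm theory of Riemann--Hilbert problems \cite[Chapter 7]{Deift}, these jumps have a bounded unimodular solution $\tilde E$ normalized at infinity. It satisfies $\tilde E=I+O(t^{-1})$ at a fixed distance from $\Sigma$, and
\[
\tilde E=I+E_1\lambda^{-1}+O(t^{-1}\lambda^{-2})\quad(\lambda\to-\infty),\qquad E_1=O(t^{-1}).
\]
For fixed $(t,x)$, the Volterra estimates for $\phi$ and $\psi$ give $E=O(|\lambda|^{1/2})$. So the entire function $E\tilde E^{-1}$ is a constant unimodular matrix $E_0$.

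Let $\lambda=-\mu^2\to-\infty$. Since $\phi e^{4t\nu^3}\to1$, the first row of $E_0$ is $(1,0)$. It follows that
\[
\phi_x/\phi=(E_0)_{21}+(E_1)_{12}+\nu+O(t^{-1}\mu^{-1}).
\]
On the other hand, $\phi_x/\phi=\mu-u/(2\mu)+O(\mu^{-2})$ by the Riccati equation. Comparison gives $(E_0)_{21}=O(t^{-1})$ and $u=-\lambda_*+O(t^{-1})$. This proves (i). It also shows that $E=I+O(t^{-1})$ away from $\Sigma$, and by Cauchy's estimates the same bound holds for $\partial_\lambda E$.

\medskip
{\bf Estimates inside the fan.} For real $\lambda$ with $|\lambda-\lambda_*|\le r/2$ we obtain
\begin{equation}\label{airy}
\begin{pmatrix}\phi\\ \phi_x\end{pmatrix}=\sqrt{\frac{2\pi n}{h}}\,E\begin{pmatrix}\Ai(\zeta)\\-h\Ai'(\zeta)\end{pmatrix},\qquad
K=\frac{2\pi n}{h^2}\big(1+O(t^{-1})\big)\int_\zeta^\infty\Ai^2.
\end{equation}
The second formula follows from the first, from $K=\phi_x\phi_\lambda-\phi\phi_{x\lambda}$, and from $\int_\zeta^\infty\Ai^2=\Ai'(\zeta)^2-\zeta\Ai(\zeta)^2$. Since $\zeta=h^{-2}(\lambda_*-\lambda)+O(h)$, the Airy expansions give (ii) and (iii) in this range.

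For the remaining $\lambda$ we repeat the construction with $r/4$ in place of $r$. If $\lambda\le\lambda_*-r/2$, then
\[
\phi=D(2\nu)^{-1/2}e^{-4t\nu^3}\big(1+O(t^{-1})\big),\qquad \phi_x/\phi=\nu+O(t^{-1})
\]
in a complex neighbourhood of $\lambda$. Since $K=-\phi^2\partial_\lambda(\phi_x/\phi)$, this gives (ii). If $\lambda\ge\lambda_*+r/2$, then $\psi$ and $\psi_x$ are bounded in an upper half-disc of fixed radius about $\lambda$. By \eqref{scat}, $\phi$ and $\phi_x$ are bounded at $\lambda$. Since $K_x=\phi^2$, this gives (iii) and the lower bound in (iv).

\medskip
{\bf Estimates outside the fan.} We first use the standard energy estimate for rarefaction waves. Let $f$ be smooth and convex, with $f(y)=0$ for $y\le-1$ and $f(y)=y$ for $y\ge1$. Put
\[
U=\tfrac16t^{-2/3}\big[f(t^{-1/3}x)-f(t^{-1/3}(x-6c^2t))\big].
\]
Then $U_x\ge0$. For large $t$, the residual of $U$ in \eqref{kdv} is $O(t^{-5/3})$ and is supported on two intervals of length $2t^{1/3}$. Hence
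\[
\frac12\frac{d}{dt}\|u-U\|^2\le-3\int U_x(u-U)^2dx+Ct^{-3/2}\|u-U\|,
\]
and $\|u-U\|_{L^2}$ stays bounded. Thus $u$ is bounded in $L^2$ of every unit interval $\mathcal I$. Consequently, for bounded $\lambda$, any solution of $\mathcal Lv=\lambda v$ obeys
\begin{equation}\label{local}
\sup_{\mathcal I}(|v|+|v_x|)\lesssim\|v\|_{L^2(\mathcal I)}.
\end{equation}
Together with (ii) at $x_-$, this proves (v).

Finally, let $x\ge x_+$, and let $z$ lie in a small upper half-disc about $\lambda\in\Lambda$. We have
\[
\im z\int_{x_+}^\infty|\psi|^2dx=\im(\bar\psi\psi_x)\big|_{x=x_+}\lesssim1.
\]
The resolvent bound gives $\|\phi\|_{L^2(x-1,x)}\|\psi\|_{L^2(x,x+1)}\le|W|/\im z$. By \eqref{local}, the functions $\psi\psi^*=(\phi\psi-b\psi^2)/a$ and $\psi_x\psi_x^*$ are therefore $O(1/|\im z|)$. They are analytic in the whole disc and real on its diameter, so the bound holds in both halves.

Let $r_0$ be the radius of the disc. After multiplication by $r_0^2-(z-\lambda)^2$, both functions are bounded on the circle. The maximum principle now bounds $|\psi|^2$ and $|\psi_x|^2$ at $z=\lambda$, and (iv) follows from \eqref{scat}. This completes the proof of Lemma \ref{lem}. \qed

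\section{New solutions via the binary Darboux transformation}\label{s4}

Let $\rho\ne0$ be a finite positive Borel measure supported in $\Lambda$. Regard $\Phi=\phi(t,x;\cdot)$ as a vector of the real space $L^2(\rho)$. The operator with kernel \eqref{Kdef} is
\[
\K=\int_{-\infty}^x\Phi\otimes\Phi\,dy.
\]
It is nonnegative and of trace class. Following \cite{GT,R2}, we define
\begin{equation}\label{DT}
\hat u=u+2\partial_x^2\log\tau,\qquad \tau=\det(I+\K)\ge1.
\end{equation}
Differentiation gives $\partial_x\log\tau=p_0$ and
\begin{equation}\label{pq}
\hat u-u=4p_1-2p_0^2,\qquad p_j=\langle\partial_x^j\Phi,(I+\K)^{-1}\Phi\rangle.
\end{equation}

\begin{theorem}\label{t2}
The function $\hat u$ is a smooth real solution of \eqref{kdv} on $\R^2$, and it satisfies \eqref{bc} for every $t$. Each atom of $\rho$ is an embedded eigenvalue of $-\partial_x^2-\hat u$. If $\rho=\sum_{j=1}^N\gamma_j\delta_{\lambda_j}$ and $\varkappa_j=\sqrt{c^2+\lambda_j}$, then for some phases $\theta_j(t)$,
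\begin{equation}\label{tail}
\hat u=c^2-\frac4x\sum_{j=1}^N\varkappa_j\sin(2\varkappa_jx+\theta_j(t))+O(x^{-2})\qquad(x\to+\infty).
\end{equation}
\end{theorem}

The solution property is known from \cite{Matveev,GT,R2}. The main point to check is the boundary condition at $+\infty$ for a general measure.

\medskip
{\bf The equation and the eigenvalues.} Put $K_\lambda=K(\lambda,\cdot)$ and
\[
\hat\phi=\phi-\langle K_\lambda,(I+\K)^{-1}\Phi\rangle.
\]
If $\rho$ consists of finitely many atoms, then \eqref{DT} is the classical iterated binary Darboux transformation. In that case $\hat u$ solves \eqref{kdv} and $\hat\phi$ solves \eqref{lax} with potential $\hat u$ \cite{Matveev,GT}.

A general $\rho$ is a weak limit of such measures. The kernel is smooth in $(t,x)$ and continuous in $(\lambda,\lambda')$. By Hadamard's inequality, the Fredholm series for $\tau$ and $\tau\hat\phi$ then converge locally uniformly with all derivatives. Both equations pass to the limit because $\tau\ge1$.

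Differentiation in $x$ verifies that
\[
\int_{-\infty}^x\hat\phi^2dy=K-\langle K_\lambda,(I+\K)^{-1}K_\lambda\rangle.
\]
If $\rho(\{\lambda\})=\gamma>0$, testing with the indicator of $\{\lambda\}$ shows that the inner product is at least $\gamma K^2/(1+\gamma K)$. Hence $\int_\R\hat\phi^2\le1/\gamma$. Since $\hat\phi/\phi\to1$ at $-\infty$, $\lambda$ is an eigenvalue.

\medskip
{\bf The boundary conditions.} Fix $t$. The difference $\hat u-u$ decays exponentially at $-\infty$. On $\Lambda$ we can write
\[
\phi(t,y;\lambda)=H(y)\re(\beta e^{i\varkappa y})+Q(y;\lambda),
\]
where $\beta$ is a smooth nonvanishing function of $\varkappa$, and $Q$ decreases rapidly as $|y|\to\infty$, uniformly in $\lambda$. The $x$-derivatives of $\Phi$ are bounded, so $\partial_x^2p_0$ is bounded. It therefore suffices to show that $p_0$ has a limit as $x\to+\infty$, for then $\hat u-u=2\partial_xp_0\to0$.

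We use the projection argument of Szeg\H{o}--Krein prediction theory. For all $g\in L^2(\rho)$ and $f_1\in C_c^\infty(0,\infty)$,
\begin{equation}\label{var}
2\langle g,\Phi\rangle-\|g\|^2-\langle g,\K g\rangle\le p_0\le\|f_1\|^2+\Big\|\Phi(x)-\int_0^\infty f_1(s)\Phi(x-s)\,ds\Big\|^2.
\end{equation}
Let $\sigma$ be the even measure in $\varkappa\in\R$ that equals $\frac14|\beta|^2d\rho$ for $\varkappa>0$. Put $\hat f_1(\varkappa)=\int f_1(s)e^{-i\varkappa s}ds$. In $L^2(0,\infty)\oplus L^2(\sigma)$, let $(f,1-G)$ be the point closest to $(0,1)$ in the closure of the set of pairs $(f_1,\hat f_1)$ with real $f_1$. Orthogonality gives
\[
f(s)=\int Ge^{i\varkappa s}d\sigma\quad(s>0),\qquad p_\infty:=\|f\|^2+\|G\|_\sigma^2=\int G\,d\sigma.
\]

For $\vartheta\in C_c^\infty(\R)$, the function $F_\vartheta(s)=\int\vartheta Ge^{i\varkappa s}d\sigma$ is the convolution of a Schwartz function with a bounded function that lies in $L^2(0,\infty)$. So $F_\vartheta\in L^2(0,\infty)$, and $F_\vartheta(s)\to0$ as $s\to+\infty$. By density, the latter holds for all $\vartheta\in L^2(\sigma)$.

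Take $g=\re(G\beta e^{i\varkappa x})$ and let $x\to+\infty$. The preceding observation shows that $g\rightharpoonup0$, $\|g\|^2\to\|G\|_\sigma^2$, and $\langle g,\Phi\rangle\to p_\infty$. For $0<s<x$,
\[
\langle g,\Phi(x-s)\rangle=f(s)+\re F_\vartheta(2x-s)+\langle g,Q(x-s)\rangle,
\]
where $\vartheta=2\beta/\bar\beta$ on the positive half of $\supp\sigma$ and $\vartheta=0$ on the negative half. For $s>x$ only the last term is present. The last two terms tend to zero in $L^2(ds)$, so $\langle g,\K g\rangle\to\|f\|^2$. Thus the left side of \eqref{var} tends to $p_\infty$.

On the right side of \eqref{var}, the last vector is $\re((1-\hat f_1)\beta e^{i\varkappa x})+o(1)$. It differs from $g$ by at most $C\|1-\hat f_1-G\|_\sigma+o(1)$. Letting $(f_1,\hat f_1)\to(f,1-G)$ gives $\limsup p_0\le p_\infty$. Hence $p_0\to p_\infty$.

\medskip
{\bf The tail.} For finitely many atoms, the diagonal entries of \eqref{Kdef} are
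\[
|\beta_j|^2\Big(\frac x2+\frac{\sin(2\varkappa_jx+\theta_j)}{4\varkappa_j}\Big)+\text{const},
\]
up to rapidly decreasing terms. The off-diagonal entries are bounded together with their derivatives, so they contribute $O(x^{-2})$ to $\hat u$. This gives \eqref{tail} and completes the proof of Theorem \ref{t2}. \qed

\begin{remark}
The transformation in \cite{MP} takes the logarithm of $\phi$ itself, which has infinitely many zeros for $\lambda\in(-c^2,0)$. For one atom, \eqref{DT} takes the logarithm of $1+\gamma\int_{-\infty}^x\phi^2dy$, which is always positive.
\end{remark}

\section{Time dynamics of the trapped solitons}\label{s5}

We first consider finitely many embedded eigenvalues and then a general measure.

\begin{theorem}\label{t3}
Let $\rho=\sum_{j=1}^N\gamma_j\delta_{\lambda_j}$, where $\gamma_j>0$ and the points $\lambda_j=-\mu_j^2\in(-c^2,0)$ are distinct. For large $t$, define $\xi_j(t)$ and $\nu_j(t)>0$ by
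\[
\gamma_jK(\lambda_j,\lambda_j)\big|_{x=\xi_j}=1,\qquad \xi_j=6t(\mu_j^2-\nu_j^2).
\]
Then
\begin{gather}
8t\nu_j^3+2\log(2\nu_j)=\log\big(\gamma_jn(\lambda_j)\big)+O\Big(\nu_j+\frac1{t\nu_j^3}\Big),\label{law}\\
\sup_{x\in\R}\Big|\hat u-u-\sum_{j=1}^N2\nu_j^2\sech^2\big(\nu_j(x-\xi_j)\big)\Big|\lesssim t^{-2/3}.\label{main}
\end{gather}
In particular, $\nu_j^3\sim\log t/(12t)$, and $\hat u$ has $N$ permanent trapped solitons. If $N=1$ and $\mu'\in(0,\mu_1)$ is fixed, both estimates are uniform in $1\le\gamma_1\le e^{8t\mu'^3}$.
\end{theorem}

{\bf Case of one eigenvalue.} Put $\lambda=\lambda_1$ and $w_1=2\partial_x^2\log(1+\gamma_1K)$. For the uniform statement, choose $v_-$ with $\mu_1^2-v_-/6>\mu'^2$. By Lemma \ref{lem}, $\gamma_1K$ is exponentially small at $x_-$, and $\gamma_1K\gtrsim t^{2/3}$ at $x=6\mu_1^2t$. Hence $\xi_1$ lies between these points. Part (ii) of the lemma gives $L:=t\nu_1^3\gtrsim\log t$ and \eqref{law}.

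Let $x_-\le x\le6\mu_1^2t$ and put $y=\frac12\log(\gamma_1K)$. Then
\[
w_1=2y_x^2\sech^2y+2(1+\tanh y)y_{xx},\qquad y_x=\frac{\phi^2}{2K},\qquad y_{xx}=2y_x\Big(\frac{\phi_x}{\phi}-y_x\Big).
\]
By part (ii), $y_x^2-\nu^2$ and $y_{xx}$ are $O(1/(t\omega))$. Therefore
\[
w_1=2\nu^2\sech^2y+O(t^{-2/3}).
\]
Put $Y=\nu_1(x-\xi_1)$, so that $\nu^2=\nu_1^2(1-Y/(6L))$. For $Y\le3L$ we have
\[
\frac{dy}{dY}=1+O\Big(\frac{1+|Y|}{L}\Big),\qquad \frac{dy}{dY}\ge\frac12,
\]
and $y=0$ at $Y=0$. It follows that
\[
|\nu^2\sech^2y-\nu_1^2\sech^2Y|\lesssim\frac{\nu_1^2}{L}(1+Y^2)e^{-|Y|}\lesssim t^{-2/3}.
\]
For $Y\ge3L$, both terms on the left are $O(\nu_1^2e^{-L})$.

For $x\ge6\mu_1^2t$, parts (iii) and (iv) give $|w_1|\lesssim|\phi\phi_x|/K+\phi^4/K^2\lesssim t^{-2/3}$. For $x\le x_-$, part (v) shows that $w_1$ is exponentially small. The $\sech^2$ term is $O(t^{-2/3})$ in both regions. This proves \eqref{main} for $N=1$.

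\medskip
{\bf Case of several eigenvalues.} Put
\[
\tau_j=\gamma_j^{-1}+K(\lambda_j,\lambda_j),\qquad e_j^2=\frac{\phi(\lambda_j)^2+\phi_x(\lambda_j)^2}{\tau_j}.
\]
By Lemma \ref{lem}, $e_j\lesssim1$ everywhere, and $e_j\lesssim t^{-1/2}$ if $|x/t-6\mu_j^2|\ge\delta$. Thus at each point all but at most one of the $e_j$ are $O(t^{-1/2})$.

We have $\tau=\det(I+Z)\prod_j\gamma_j\tau_j$, where $Z_{jj}=0$ and $Z_{ij}=K(\lambda_i,\lambda_j)(\tau_i\tau_j)^{-1/2}$ for $i\ne j$. By \eqref{Kdef}, $Z_{ij}$ and its first two $x$-derivatives are $O(e_ie_j)=O(t^{-1/2})$. Every nontrivial term of $\det(I+Z)$ contains at least two such factors. With $w_j=2\partial_x^2\log\tau_j$ we obtain
\begin{equation}\label{dec}
\hat u=u+\sum_{j=1}^Nw_j+O(t^{-1}),\qquad |w_j|\lesssim e_j^2,
\end{equation}
uniformly in $x\in\R$ and in bounded $\gamma_j$. The case of one eigenvalue now gives \eqref{main}. Finally, $\nu_j^2\gg t^{-2/3}$, so Lemma \ref{lem}(i) shows that Definition \ref{def} is satisfied. This proves Theorem \ref{t3}. \qed

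\begin{remark}
The choice $\gamma_1=2\mu_1e^{2\mu_1|x_0|}$ with $x_0\ll-1$ places the initial soliton near $x_0$, because $\phi(0,x)\sim e^{\mu_1x}$ at $-\infty$. For any fixed $\varepsilon>0$ and all $t\ge(1+\varepsilon)T_1$, the uniform statement gives
\[
8t\nu_1^3=2\mu_1|x_0|+2\log(1/\nu_1)+O(1).
\]
For these solutions, the modulation law \eqref{mod} is thus correct to leading order while $\log t\ll|x_0|$, and it fails afterwards.
\end{remark}

\begin{remark}
The error in \eqref{main} is sharp. For bounded $\zeta$, \eqref{airy} gives $w_j=2h^2\partial_\zeta^2\log\int_\zeta^\infty\Ai^2+o(h^2)$. This profile, which lies ahead of the soliton, does not depend on $\gamma_j$ or on the background.
\end{remark}

\begin{corollary}\label{cor}
Let $u$ satisfy {\rm(B)}.
\begin{enumerate}[\rm(a)]
\item For each $\mu\in(0,c)$ and $p>1$, there are solutions with a permanent trapped soliton of velocity $6\mu^2$ whose initial data are arbitrarily close to $u(0,\cdot)$ in $L^p\cap L^\infty$. Hence $L^1(0,\infty)$ cannot be replaced by $L^p(0,\infty)$ in Theorem \ref{t1}.
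\item For every sequence of distinct points $\lambda_j=-\mu_j^2\in\Lambda$, there is one solution of \eqref{kdv}--\eqref{bc} with a permanent trapped soliton of each velocity $6\mu_j^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $\rho=\gamma\delta_{-\mu^2}$ with $\gamma\le1$. At $t=0$ we have $|\hat u-u|\lesssim\gamma e^{2\mu x}$ for $x<0$ and $|\hat u-u|\lesssim\gamma/(1+\gamma x)$ for $x>0$. The $L^p$ norm is therefore $O(\gamma^{1-1/p})$. Let $\gamma\to0$.

(b) Let $\hat u_N$ be generated by the first $N$ atoms, and call $|x-6\mu_j^2t|\le t^{1/2}$ the $j$th window. By \eqref{dec}, there are times $t_N\ge1$, increasing to infinity and independent of $\gamma_j\in(0,1]$, such that
\[
|\hat u_N-u-w_j|\le t^{-2/3}\quad\text{on the $j$th window, for }j\le N\text{ and }t\ge t_N.
\]
Take $\rho=\sum_j\gamma_j\delta_{\lambda_j}$ with $\gamma_j=2^{-j}t_j^{-6}$. For $x\le x_+$, Lemma \ref{lem} gives $|\phi|+|\phi_x|\lesssim t^{1/6}$ and $K\lesssim t$. By \eqref{pq} and the resolvent identity,
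\[
|\hat u-\hat u_N|\lesssim t^2\Big(\sum_{j>N}\gamma_j\Big)^{1/2}\le t^{-1}\qquad\text{for }t_N\le t<t_{N+1},
\]
with a constant independent of $N$. So $\hat u=u+w_j+O(t^{-2/3})$ on each window as $t\to\infty$. The case of one eigenvalue completes the proof.
\end{proof}

We now allow an arbitrary measure. Put
\[
\lambda_0=-\mu_0^2=\max\supp\rho,\qquad M(\varepsilon)=\rho([\lambda_0-\varepsilon,\lambda_0]),\qquad m(t)=t^{2/3}M(t^{-2/3}).
\]
The slowest ray associated with $\rho$ is $x=6\mu_0^2t$. Define
\[
\Delta(t)=\sup_{x\le6\mu_0^2t}|\hat u-u|.
\]

\begin{theorem}\label{t4}
\begin{enumerate}[\rm(a)]
\item We have $\Delta(t)=o(t^{-2/3})$ as $t\to\infty$ if and only if $M(\varepsilon)=o(\varepsilon)$ as $\varepsilon\to0$. Likewise, $\Delta(t)=O(t^{-2/3})$ if and only if $M(\varepsilon)=O(\varepsilon)$.
\item Suppose that $M(\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\to0$, and that $M(2\varepsilon)\lesssim M(\varepsilon)$. Define $\xi=6t(\mu_0^2-\nu_0^2)$, $\nu_0>0$, by the condition $\tr\K=1$ at $x=\xi$. Then
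\[
8t\nu_0^3=\log m(t)+O(\log\log m(t)),
\]
and for every fixed $R$,
\[
\sup_{x\le\xi+R/\nu_0}\big|\hat u-u-2\nu_0^2\sech^2(\nu_0(x-\xi))\big|\lesssim\frac{\nu_0^2}{\log m(t)}.
\]
In particular, $\hat u$ has a permanent trapped soliton of velocity $6\mu_0^2$.
\end{enumerate}
\end{theorem}

Part (b) rests on reducing $\K$ to an operator of rank one, an idea that goes back to Khruslov's analysis of asymptotic solitons at a shock front \cite{Kh}. In the proof, $T(x)=\tr\K$ and $\bar\nu(x)=(\mu_0^2-x/(6t))^{1/2}$. By Lemma \ref{lem}(v), $T$ and $\hat u-u$ are exponentially small for $x\le x_-$. We therefore assume $x_-\le x\le6\mu_0^2t$, where part (ii) of the lemma applies on the whole support of $\rho$.

\medskip
{\bf Upper bound in (a).} With $z=t^{2/3}(\lambda_0-\lambda)$, we have $\phi^2\lesssim h^{-1}e^{-z}$ and $\phi_x^2\lesssim he^{-z}$. Hence $\|\Phi\|^2\lesssim h\bar m$ and $\|\Phi_x\|^2\lesssim h^3\bar m$, where
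\[
\bar m=t^{2/3}\int_0^\infty M(zt^{-2/3})e^{-z}dz.
\]
By \eqref{pq}, $\Delta\lesssim t^{-2/3}(\bar m+\bar m^2)+e^{-\delta t}$. If $M(\varepsilon)=O(\varepsilon)$, then $\bar m$ is bounded. If $M(\varepsilon)=o(\varepsilon)$, then $\bar m\to0$ by dominated convergence.

\medskip
{\bf Lower bound in (a).} Keeping only $z\le1$ gives
\begin{equation}\label{Tlow}
T(x)\gtrsim m(t)\exp(-Ct\bar\nu^3).
\end{equation}
Choose $x_1\le6\mu_0^2t$ with $T(x_1)=\min\{1,T(6\mu_0^2t)\}$. Then $T(x_1)\gtrsim\min\{1,m\}$. Also $\bar\nu(x_1)\to0$, because $T\lesssim t^{2/3}e^{-8t\bar\nu^3}$.

Put $\omega_1=\max\{h,\bar\nu(x_1)\}$. On $[x_-,x_1]$ we have $T_x\gtrsim\omega_1T$. So $T(x_1-\ell)\le T(x_1)/4$ for some $\ell\asymp1/\omega_1$. Since $\log(1+T)\le\log\tau\le T$,
\[
\log\tau(x_1)-2\log\tau(x_1-\ell)+\log\tau(x_1-2\ell)\ge(\log2-\tfrac12)T(x_1).
\]
By \eqref{DT}, $\Delta\gtrsim\omega_1^2T(x_1)$. This gives $t^{2/3}\Delta\gtrsim\min\{1,m\}$.

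If $m$ is large, then $T(x_1)=1$, and \eqref{Tlow} gives $t\omega_1^3\gtrsim\log m$. In that case $t^{2/3}\Delta\gtrsim(\log m)^{2/3}$. These two bounds complete the proof of (a).

\medskip
{\bf Position of the soliton in (b).} Take $x$ with $L:=t\bar\nu^3\ge1$, and now put $z=t\bar\nu(\lambda_0-\lambda)$. Then
\[
8t\nu^3=8L(1+z/L)^{3/2}\ge8L+12z,
\]
and $8t\nu^3\le8L+C$ for $z\le1$. The doubling condition gives $M(z\varepsilon)\lesssim(1+z)^CM(\varepsilon)$. By Lemma \ref{lem}(ii),
\begin{equation}\label{conc}
\int e^{4z}\phi^2d\rho\asymp\|\Phi\|^2\asymp\bar\nu\,T\asymp\bar\nu^{-1}e^{-8L}M\Big(\frac1{t\bar\nu}\Big).
\end{equation}
Since $1/(t\bar\nu)=t^{-2/3}L^{-1/3}$, it follows that
\[
\log T=\log m-8L+O(\log(2+L)).
\]
As $m\to\infty$, the root $\xi$ of $T=1$ satisfies $8t\nu_0^3=\log m+O(\log\log m)$. Moreover, $\nu_0\to0$ because $m\lesssim t^{2/3}$.

\medskip
{\bf Profile of the soliton in (b).} Fix $L$ and $z$ at their values for $x=\xi$, and put $y=\nu_0(x-\xi)\le R$. Then $\nu^2=\nu_0^2(1+(z-y/6)/L)$. For large $t$, Lemma \ref{lem}(ii) gives
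\[
\frac{\phi_x}{\nu_0\phi}=1+O\Big(\frac{1+z+|y|}{L}\Big),\qquad \frac{\phi_x}{\nu_0\phi}\ge\frac34.
\]
Integrating in $y$, we find that $\phi(x)/\phi(\xi)$ and $\phi_x(x)/(\nu_0\phi(\xi))$ both equal $e^y+O(e^{y/2+2z}/L)$. By \eqref{conc}, in the norm of $L^2(\rho)$,
\[
\Phi(x),\ \ \nu_0^{-1}\Phi_x(x)\ =\ e^y\Phi(\xi)+O\big(\nu_0^{1/2}e^{y/2}/L\big).
\]
One more integration gives, in trace norm,
\[
\K=\frac{e^{2y}}{2\nu_0}\Phi(\xi)\otimes\Phi(\xi)+O(L^{-1}).
\]
Taking the trace at $y=0$ yields $\|\Phi(\xi)\|^2=2\nu_0(1+O(L^{-1}))$. Therefore
\[
p_0=\nu_0(1+\tanh y)+O(\nu_0/L),\qquad p_1=\nu_0^2(1+\tanh y)+O(\nu_0^2/L).
\]
By \eqref{pq}, $\hat u-u=2\nu_0^2\sech^2y+O(\nu_0^2/L)$. Together with Lemma \ref{lem}(i), this completes the proof of Theorem \ref{t4}. \qed

\begin{remark}
If $M(\varepsilon)\asymp\varepsilon^\alpha$ with $0\le\alpha<1$, the amplitude of the soliton is
\[
2\nu_0^2\sim2\Big(\frac{(1-\alpha)\log t}{12t}\Big)^{2/3}.
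\]
It thus measures the local dimension of $\rho$, and no atom is needed for trapping. More generally, let $\ell(t)\to\infty$ with $0\le t\ell'(t)\le2/3$. Then $M(\varepsilon)=\varepsilon\exp\ell(\varepsilon^{-3/2})$ is nondecreasing and doubling for small $\varepsilon$. Hence every law $8t\nu_0^3\sim\ell(t)$ of this kind is realized by a solution of \eqref{kdv}--\eqref{bc}.
\end{remark}

\section{Summary}\label{s6}

The tail of the initial data decides the fate of a soliton trapped in the RW. With an integrable tail, no soliton remains distinguishable from the ramp. An oscillatory tail of size $1/x$, even one that is arbitrarily small in $L^p$ with $p>1$, can create an embedded eigenvalue and a soliton that persists for all time. The amplitude of this soliton still tends to zero. However, it exceeds the threshold $t^{-2/3}$ by an unbounded factor, and the rescaled profile converges to $2\sech^2y$. For a general measure, the concentration at the top of the support determines whether the slowest wave survives and, under a doubling condition, how it decays.

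Several questions remain open. Theorem \ref{t4} describes only the slowest wave, and it would be useful to know what happens on rays corresponding to interior points of $\supp\rho$. The borderline value $\mu=c$, for which the soliton follows the leading edge of the fan, requires a different parametrix. Finally, the solutions of Theorem \ref{t2} also exist for $t<0$, where the background is a dispersive shock wave, and we have not determined their behaviour as $t\to-\infty$.

\begin{thebibliography}{99}

\bibitem{Maiden} M. D. Maiden, D. V. Anderson, N. A. Franco, G. A. El, and M. A. Hoefer, ``Solitonic dispersive hydrodynamics: Theory and observation'', Phys. Rev. Lett. {\bf 120} (2018), 144101.

\bibitem{ACEHL} M. J. Ablowitz, J. T. Cole, G. A. El, M. A. Hoefer, and X. D. Luo, ``Soliton-mean field interaction in Korteweg--de Vries dispersive hydrodynamics'', arXiv:2211.14884.

\bibitem{ALC} M. J. Ablowitz, X. D. Luo, and J. T. Cole, ``Solitons, the Korteweg--de Vries equation with step boundary values, and pseudo-embedded eigenvalues'', J. Math. Phys. {\bf 59} (2018), 091406.

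\bibitem{MP} A. Mucalica and D. E. Pelinovsky, ``Solitons on the rarefaction wave background via the Darboux transformation'', Proc. R. Soc. A {\bf 478} (2022), 20220474; arXiv:2207.01040.

\bibitem{AELT} K. Andreiev, I. Egorova, T. L. Lange, and G. Teschl, ``Rarefaction waves of the Korteweg--de Vries equation via nonlinear steepest descent'', J. Differential Equations {\bf 261} (2016), 5371--5410.

\bibitem{Matveev} V. B. Matveev and M. A. Salle, {\em Darboux Transformations and Solitons} (Springer, Berlin, 1991).

\bibitem{GT} F. Gesztesy and G. Teschl, ``On the double commutation method'', Proc. Amer. Math. Soc. {\bf 124} (1996), 1831--1840.

\bibitem{R1} A. Rybkin, ``Norming constants of embedded bound states and bounded positon solutions of the Korteweg--de Vries equation'', arXiv:2112.08574.

\bibitem{R2} A. Rybkin, ``A continuous analog of the binary Darboux transformation for the Korteweg--de Vries equation'', arXiv:2208.00572.

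\bibitem{CD} F. Calogero and A. Degasperis, ``Solution by the spectral-transform method of a nonlinear evolution equation including as a special case the cylindrical KdV equation'', Lett. Nuovo Cimento {\bf 23} (1978), 150--154.

\bibitem{CGRT} T. Claeys, G. Glesner, G. Ruzza, and S. Tarricone, ``J\'anossy densities and Darboux transformations for the Stark and cylindrical KdV equations'', arXiv:2303.09848.

\bibitem{EGT} I. Egorova, K. Grunert, and G. Teschl, ``On the Cauchy problem for the Korteweg--de Vries equation with steplike finite-gap initial data I. Schwartz-type perturbations'', Nonlinearity {\bf 22} (2009), 1431--1457.

\bibitem{DZ} P. Deift and X. Zhou, ``A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation'', Ann. of Math. {\bf 137} (1993), 295--368.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), {\em NIST Handbook of Mathematical Functions} (Cambridge University Press, Cambridge, 2010).

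\bibitem{Deift} P. Deift, {\em Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach} (American Mathematical Society, Providence, 2000).

\bibitem{Kh} E. Ya. Khruslov, ``Asymptotics of the solution of the Cauchy problem for the Korteweg--de Vries equation with initial data of step type'', Math. USSR-Sb. {\bf 28} (1976), 229--248.

\end{thebibliography}
\end{document}
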